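\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[unicode]{hyperref}
\def\N{\mathbb N}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\G{\mathcal G}
\def\K{\mathcal K}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Universal graphs with forbidden subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{infinite graphs; universal graphs; topological minor; subcubic graphs; tree-width}

\begin{document}

\begin{abstract}
Let $X$ be a finite graph. We show that the countable graphs without a subdivision of $X$ can have a universal member only if $X$ is planar and subcubic. More generally, a proper class that is defined by excluding subdivisions of finite graphs and has a universal member must have bounded tree-width. The main step is to prove that a countable graph containing all subcubic graphs contains a subdivision of every locally finite graph.
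\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are countable. A member $U$ of a class $\G$ of graphs is \emph{universal} in $\G$ if it contains a copy of every member of $\G$ as a subgraph. For a set $\X$ of finite graphs, let $\G(\X)$ be the class of graphs that contain no subdivision of a member of $\X$, and write $\G(X)$ for $\G(\{X\})$. A graph is \emph{subcubic} if its maximum degree is at most~3.

We prove the following.

\begin{theorem}\label{main}
Let $\X$ be a non-empty set of finite graphs. If $\G(\X)$ has a universal graph, then some member of $\X$ is planar and subcubic.
\end{theorem}

\noindent Since we do not ask for induced copies, the theorem also rules out graphs that are universal for induced subgraphs.

The problem for which $X$ the class $\G(X)$ has a universal graph has been studied since 1985; see \cite{KP} for a survey. Diestel, Halin and Vogler \cite{DHV} proved that $\G(K_n)$ has one if and only if $n\leq 4$. Diestel \cite{Diestel85} treated complete bipartite graphs. He showed that $\G(K_{2,3})$ has a universal graph, and confirmed a conjecture of Halin by showing that $\G(K_{m,n})$ has none for $m\geq 2$ and $n\geq 4$. Huynh, Mohar, \v S\'amal, Thomassen and Wood \cite{HMSTW} strengthened a theorem of Pach \cite{Pach} by proving that a graph containing all planar graphs has an infinite complete minor and contains a subdivision of every finite graph. This disposes of all non-planar $X$. It says nothing about planar $X$, because then $\G(X)$ does not contain all planar graphs.

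Theorem \ref{main} settles the problem for every $X$ with a vertex of degree at least 4. For subcubic $X$, a graph contains a subdivision of $X$ if and only if it has an $X$ minor. So the theorem decides every case in which the problem differs from its counterpart for minors. We do not classify the planar subcubic $X$. Both answers occur among them: there is a universal graph if $X$ is a cycle \cite{KMP}, but not if $X$ is obtained from $K_{1,3}$ by subdividing each edge once \cite{CS}.

Outside the subcubic case, minors and subdivisions do behave differently. Krill \cite{Krill} proved that excluding any wheel as a minor gives a class with a universal graph. By Theorem \ref{main}, the only wheel for which this remains true for subdivisions is $K_4$.

We deduce Theorem \ref{main} from two results on graphs that contain many subcubic graphs.

\begin{theorem}\label{subcubic}
The following are equivalent for a graph $H$:
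\begin{itemize}
\item every graph containing all subcubic graphs contains a subdivision of $H$,
\item $H$ is locally finite.
\end{itemize}
\end{theorem}

\begin{theorem}\label{planar}
Every graph containing all planar subcubic graphs has an infinite complete minor.
\end{theorem}

Lehner \cite{LehnerNote} showed that a graph containing all subcubic graphs can be locally finite but cannot have bounded degree. Theorem \ref{subcubic} strengthens the second statement. Theorem \ref{planar} strengthens the result on minors from \cite{HMSTW}, and our proof does not use that result.

The method also applies to finite graphs. Bastide, Esperet, Groenland, Hilaire, Rambaud and Wesolek \cite{BEGHRW} proved that a graph of maximum degree $n^{o(1)}$ containing all subcubic graphs on $n$ vertices has at least $n^{(1/2-o(1))n}$ vertices. With a smaller constant in the exponent, we can replace the degree bound by an excluded subdivision.

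\begin{theorem}\label{finite}
For every $t$ there is $\varepsilon>0$ such that, for all large $n$, every graph in $\G(K_t)$ containing all subcubic graphs on $n$ vertices has at least $n^{\varepsilon n}$ vertices.
\end{theorem}

\noindent The disjoint union of these graphs shows that the bound is tight up to the value of $\varepsilon$.

Let us sketch the proofs. For Theorem \ref{subcubic}, we add matchings to a wall and embed all the resulting graphs in the given graph $U$. There are superexponentially many matchings, while a graph of bounded degree has only exponentially many connected subgraphs of a given order through a given vertex. This is the usual way to force large degrees (see \cite{BEGHRW}, and \cite{CLS} for related counting under an excluded subdivision). Large degree is not enough for us, since the neighbours of a vertex may be hidden behind a small separator. We show that the exponential bound survives if every vertex lies behind such a separator. Hence $U$ has vertices that are well connected to the wall, and these become our branch vertices.

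For Theorem \ref{planar}, we follow \cite{HMSTW} in looking for paths that jump across a planar subgraph of $U$. We find them by comparing a cylinder that keeps widening with a long thin one, using winding numbers.

\section{Preliminaries}

Our terminology is that of \cite{DiestelBook}, and $0\in\N$. An \emph{embedding} is an isomorphism onto a subgraph. For a vertex set $C$, we write $N(C)$ for the set of its neighbours outside $C$.

\subsection{Fans and linkages}

Let $B$ be a set of vertices and $v\notin B$. A \emph{$d$-fan} from $v$ to $B$ consists of $d$ paths from $v$ to $B$ that are disjoint apart from $v$. If the graph is finite and has no such fan, then by Menger's theorem fewer than $d$ vertices other than $v$ separate $v$ from $B$.

We say that a set $A$ is \emph{linked into} $B$ if there are $|A|$ disjoint paths that start in $A$ and end in $B$. We need two known results.

\begin{lemma}[Perfect \cite{Perfect}]\label{perfect}
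Let $B$ be a set of vertices in a finite graph. The sets that are linked into $B$ are the independent sets of a matroid.
\end{lemma}

\begin{lemma}[Robertson and Seymour {\cite[Section 5]{RS13}}]\label{rs}
Let $G$ be a finite graph, let $Z$ be a set of $2p$ vertices, and fix a model of $K_m$ in $G$ with $m\geq 3p$. Suppose that there is no separation $(Y_1,Y_2)$ of order less than $2p$ with $Z\subseteq Y_1$ and with a branch set contained in $Y_2\setminus Y_1$. Then for every partition of $Z$ into pairs there are disjoint paths joining the pairs.
\end{lemma}

The next lemma is folklore.

\begin{lemma}\label{witness}
Let $a,b$ be vertices of a graph $G$ and $k\in\N$. There is a finite subgraph $H$ of $G$ such that, for every set $S$ of fewer than $k$ vertices, $H-S$ contains an $a$--$b$ path whenever $G-S$ does.
\end{lemma}

\begin{proof}
We use induction on $k$, and may assume that $k\geq 1$ and that $G$ has an $a$--$b$ path $P$. Take the union of $P$ and the subgraphs obtained for $G-x$ and $k-1$, where $x$ ranges over the inner vertices of $P$.
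\end{proof}

\subsection{Nowhere dense sets}

Let $\Omega=\prod_n\Omega_n$ be a countable product of non-empty finite sets. A \emph{cylinder} is the set of all sequences in $\Omega$ with a given finite initial segment. A set $\K\subseteq\Omega$ is \emph{nowhere dense} if every cylinder contains a cylinder disjoint from $\K$. Otherwise there is a cylinder in which $\K$ is \emph{dense}, meaning that $\K$ meets all its subcylinders. By Baire's theorem, $\Omega$ is not a countable union of nowhere dense sets.

\subsection{The wall}

Let $W$ be the graph on $\N\times\N$ with the edges
\begin{itemize}
\item $(i,j)(i,j+1)$ for all $i,j$, and
\item $(i,j)(i+1,j)$ if $i$ is even and $j\equiv 0\pmod 3$, or $i$ is odd and $j\equiv 1\pmod 3$.
\end{itemize}
The vertices $(i,j)$ with $j\equiv 2\pmod 3$ are called \emph{free}. They have degree 2 and are pairwise non-adjacent. By a \emph{matching} on a set of free vertices we mean any set of disjoint pairs from that set. Adding a matching to $W$ as new edges gives a subcubic graph.

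For a multiple $L$ of 3, let $W_L$ be the subgraph induced on $\{0,\ldots,L-1\}^2$. In $W$ or $W_L$, \emph{column} $i$ consists of the vertices with first coordinate $i$, and \emph{row} $h$ of those with second coordinate $3h$ or $3h+1$. Rows and columns are connected, and every row meets every column. Finally, let $A_d:=\{(i,0):i<d\}$.

\section{Lemmas on walls with added matchings}

We first note that a small set cannot cut off much of a wall. We then prove the counting lemma behind Theorems \ref{subcubic} and \ref{finite}.

\begin{lemma}\label{iso}
Let $L\geq 3d$. If $Y\subseteq V(W_L)\setminus A_d$ has fewer than $d$ neighbours in $W_L-Y$, then $|Y|\leq 3d^2$.
\end{lemma}

\begin{proof}
Let $S$ be the set of these neighbours. One of the first $d$ columns avoids $S$. It meets $A_d$, so it also avoids $Y$. Hence every row that avoids $S$ avoids $Y$. There is such a row, so every column that avoids $S$ avoids $Y$, too. If row $h$ avoids $S$, then no vertex $(i,3h+2)$ lies in $Y$, since it has a neighbour in that row. Thus the vertices of $Y$ have fewer than $d$ first coordinates and fewer than $3d$ second coordinates.
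\end{proof}

\begin{lemma}\label{count}
For every $d\geq 1$ there is a constant $c=c(d)$ with the following property. Let $L\geq 3d$, let $G$ be a connected subgraph of $W_L$ with more than $3d^2$ vertices, and let $x_0\in V(G)$. Let $U$ be a graph, $u_0\in V(U)$, and $B\subseteq V(U)$ a finite set to which no vertex of $U-B$ has a $d$-fan. Then there are at most $c^{|G|}$ matchings $\pi$ on the free vertices of $G$ for which $W_L\cup\pi$ has an embedding $f$ in $U$ with
\[
f(A_d)\subseteq B,\qquad f(V(G))\cap B=\emptyset,\qquad f(x_0)=u_0.
\]
\end{lemma}

\begin{proof}
There are only finitely many matchings to consider, so we may assume that $U$ is finite. For each $u\in V(U)\setminus B$ choose a set $C_u\subseteq V(U)\setminus B$ containing $u$ such that $|N(C_u)|$ is minimum and, subject to this, $|C_u|$ is maximum. By Menger's theorem, $|N(C_u)|<d$. Moreover,
\begin{equation}\label{nested}
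v\in C_u\quad\text{implies}\quad C_v\subseteq C_u.
\end{equation}
Indeed, the function $C\mapsto|N(C)|$ is submodular, and $|N(C_u\cap C_v)|\geq|N(C_v)|$ by the choice of $C_v$. So $|N(C_u\cup C_v)|\leq|N(C_u)|$, and the choice of $C_u$ gives $C_u\cup C_v=C_u$.

Let $D$ be the digraph on $V(U)$ with an arc from each $u\notin B$ to every vertex of $N(C_u)$. It does not depend on $\pi$, and its out-degrees are less than $d$. Put $r:=3d^2$.

Now fix $\pi$ and $f$ as in the statement. For $x\in V(G)$, let $Y(x)$ be the set of vertices of $G$ that $f$ maps into $C_{f(x)}$. Lemma \ref{iso}, applied to $f^{-1}(C_{f(x)})$, shows that $|Y(x)|\leq r$. Let $K(x)$ be the vertex set of the component of $G[Y(x)]$ containing $x$. We write $x\to y$ if $y$ is a neighbour of $K(x)$ in $G-K(x)$. In this case $f(x)f(y)$ is an arc of $D$, and $x$ and $y$ have distance at most $r$ in $W$. Let $Z$ be the set of vertices that can be reached from $x_0$ by $\to$, including $x_0$. We prove three claims.

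\medskip\noindent
(a) \emph{Every vertex of $G$ lies in $K(z)$ for some $z\in Z$.}

The union of these sets is non-empty and contains all its neighbours in $G$, because they lie in $Z$. As $G$ is connected, the union is $V(G)$.

\medskip\noindent
(b) \emph{From every vertex $x$ of $G$, a vertex of $Z$ can be reached by $\to$ in at most $r$ steps.}

Choose $z\in Z$ with $x\in K(z)$. Let $T$ be the set of vertices that can be reached from $x$ by $\to$ without leaving $K(z)$; each of them is reached in fewer than $r$ steps. By \eqref{nested}, the set $K':=\bigcup_{y\in T}K(y)$ is contained in $K(z)$. Since $|G|>r$, it has a neighbour $y'$ in $G-K'$, and $y\to y'$ for some $y\in T$. If $y'$ were in $K(z)$, it would lie in $T\subseteq K'$. Hence $y'\notin K(z)$, so $z\to y'$ and $y'\in Z$.

\medskip\noindent
(c) \emph{Let $xy\in\pi$ and $x\in K(z)$ with $z\in Z$. Then there is $z'\in Z$ at distance at most $r+r^2$ from $y$ in $W$ such that $D$ has a directed walk of length at most $r+1$ from $f(z)$ to $f(z')$.}

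The vertex $f(y)$ is adjacent to $f(x)\in C_{f(z)}$. If $y\notin Y(z)$, put $y':=y$. Otherwise, let $y'$ be a neighbour in $G-Y(z)$ of the component of $G[Y(z)]$ containing $y$. In both cases $f(y')\in N(C_{f(z)})$, and $y'$ has distance at most $r$ from $y$. Now apply (b) to $y'$.

\medskip
It remains to count. Let $b=b(d)$ bound the number of vertices in a ball of radius $r+r^2$ in $W$. To determine $Z$ and $f|_Z$, it is enough to record for each $z\in Z\setminus\{x_0\}$ its predecessor $z^-$ on a shortest $\to$-walk from $x_0$, and which out-neighbour of $f(z^-)$ is $f(z)$. So there are at most $(1+bd)^{|G|}$ possibilities for $Z$ and $f|_Z$.

Fix one of them, and consider a vertex $x$ with $xy\in\pi$. In (c) there are at most $b$ possibilities for $z$, and then at most $d^{r+1}$ for $f(z')$. This determines $z'$, as $f|_Z$ is known and injective, and leaves at most $b$ possibilities for $y$. Hence at most $(1+b^2d^{r+1})^{|G|}$ matchings are compatible with $Z$ and $f|_Z$. We may thus take $c:=(1+bd)(1+b^2d^{r+1})$.
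\end{proof}

\section{Unavoidable subdivisions in graphs containing all subcubic graphs}

Throughout this section, $U$ is a graph containing all subcubic graphs. We begin by finding branch vertices, together with a system of rays along which we can route the subdivided edges.

\begin{lemma}\label{rays}
There are disjoint rays $R_0,R_1,\ldots$ in $U$ with the following properties.
\begin{itemize}
\item[(i)] Any two of them are joined by infinitely many disjoint edges.
\item[(ii)] For every $k\in\N$ and every finite $F\subseteq V(U)$ there is a vertex $v\notin F$ such that, for every set $S$ of fewer than $k$ vertices other than $v$, the component of $U-S$ containing $v$ contains a tail of every $R_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L_n:=3\cdot 2^n$. For $n\geq 1$, let $\Omega_n$ be the set of matchings on the free vertices of $W_{L_n}-W_{L_{n-1}}$. There are $L_n^2/4$ such vertices, so $|\Omega_n|\geq\lfloor L_n^2/8\rfloor!$. For every $M=(M_n)\in\Omega:=\prod_{n\geq 1}\Omega_n$, fix an embedding $f_M$ of the subcubic graph $W\cup\bigcup_nM_n$ in $U$.

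Suppose that $L_m\geq 3d$, that $u_0\in V(U)$, and that $B\subseteq V(U)$ is a finite set to which no vertex of $U-B$ has a $d$-fan. Let $\K(d,m,B,u_0)$ be the set of all $M$ with
\[
f_M(A_d)\subseteq B,\qquad f_M^{-1}(B)\subseteq V(W_{L_m}),\qquad f_M(L_m,0)=u_0.
\]
For $n>m$, the graph $G:=W_{L_n}-W_{L_m}$ is connected and has more than $3d^2$ vertices. By Lemma \ref{count}, the coordinate $M_n$ takes at most $c^{L_n^2}$ values on $\K(d,m,B,u_0)$. For all large $n$ this is less than $|\Omega_n|$. Therefore $\K(d,m,B,u_0)$ is nowhere dense. For $i\neq j$ and $m\in\N$, the set of all $M$ in which no $M_n$ with $n\geq m$ has an edge between columns $i$ and $j$ is nowhere dense as well.

Choose $M$ outside all these countably many sets, and let $R_i$ be the image of column $i$ under $f_M$. Then (i) holds.

For (ii), we may assume that $k\geq 1$. Put $d:=2k+|F|$ and $B:=F\cup f_M(A_d)$. Choose $m$ such that $L_m\geq 3d$ and $f_M^{-1}(B)\subseteq V(W_{L_m})$. Some vertex $v\notin B$ has a $d$-fan to $B$, since otherwise $M$ would lie in $\K(d,m,B,f_M(L_m,0))$. At least $2k$ paths of this fan end in first vertices of distinct rays $R_i$. A set $S$ as in (ii) meets fewer than $k$ of these paths and fewer than $k$ of these rays. So the component of $U-S$ containing $v$ contains one of the rays, and by (i) it contains a tail of each of them.
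\end{proof}

Fix such rays, and call a ray in $U$ \emph{standard} if it shares a tail with some $R_i$. The next lemma adds one branch vertex. Its proof is a variant of the linking arguments for rays in \cite{Bowler}.

\begin{lemma}\label{extend}
Let $F\subseteq V(U)$ be finite, let $P_1,\ldots,P_m$ be disjoint standard rays in $U-F$, and let $\delta\in\N$. Then there are a vertex $v\notin F$ and $m+\delta$ disjoint standard rays in $U-F-v$, of which $m$ start at the first vertices of $P_1,\ldots,P_m$ and the others start at neighbours of $v$.
\end{lemma}

\begin{proof}
Put $k:=m+\delta$. By Lemma \ref{rays}(i), we can divert each $P_a$, far out on its tail, to its own previously unused ray $R_i$. This gives disjoint standard rays $P'_1,\ldots,P'_m$ in $U-F$ with the same first vertices, such that only finitely many vertices lie on rays of both systems. Apply Lemma \ref{rays}(ii) with $k+|F|$ in place of $k$ to obtain a vertex $v$ outside $F$ and outside this finite set. One of the two systems avoids $v$, and we may assume that it is $P_1,\ldots,P_m$.

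Choose tails $Q_1,\ldots,Q_k$ of distinct rays $R_i$ that avoid $F\cup\{v\}$, such that $Q_a$ is a tail of $P_a$ for $a\leq m$. Let $q_a$ be the first vertex of $Q_a$. For each $a\leq k$, apply Lemma \ref{witness} in $U-F$ to $v$, $q_a$ and $k$. Let $H_0$ be the union of the resulting graphs and the paths $P_aq_a$ for $a\leq m$. Choose $b_a\in Q_a$ such that the tail $b_aQ_a$ avoids $H_0$, and put
\[
H:=H_0\cup\bigcup_{a\leq k}Q_ab_a,\qquad B:=\{b_1,\ldots,b_k\}.
\]
The finite graph $H$ meets each tail $b_aQ_a$ only in $b_a$.

Let $S$ be a set of fewer than $k$ vertices of $H-v$. Some $Q_a$ avoids $S$. By the choice of $v$, there is a $v$--$q_a$ path in $U-F-S$, and hence there is one in $H-S$. So $S$ does not separate $N_H(v)$ from $B$ in $H-v$. By Menger's theorem, some $k$ neighbours of $v$ are linked into $B$ in $H-v$. The first vertices of $P_1,\ldots,P_m$ are also linked into $B$ in $H-v$. By Lemma \ref{perfect}, we can add $\delta$ neighbours of $v$ to these $m$ vertices and still have a set that is linked into $B$. Extending the $k$ linking paths by the tails $b_aQ_a$ gives the required rays.
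\end{proof}

\begin{proof}[Proof of Theorem \ref{subcubic}]
Let $H$ be locally finite, with vertices $h_1,h_2,\ldots$. We construct subdivisions $S_0\subseteq S_1\subseteq\cdots$ in $U$ of the graphs $H[\{h_1,\ldots,h_s\}]$, starting with the empty graph. At stage $s$ we also have, for each of the finitely many edges $h_ih_j$ with $i\leq s<j$, a standard ray in $U-S_s$ that starts at a neighbour of the branch vertex of $h_i$. These rays are disjoint.

Apply Lemma \ref{extend} to them, with $F:=V(S_s)$ and $\delta:=d_H(h_{s+1})$. Take $v$ as the branch vertex of $h_{s+1}$, and assign the $\delta$ additional rays to the edges at $h_{s+1}$. Each edge $h_ih_{s+1}$ with $i\leq s$ now has two rays. By Lemma \ref{rays}(i), there is an edge of $U$ between them. Together with their initial segments, it yields a path between the two branch vertices. Adding $v$ and these paths to $S_s$ gives $S_{s+1}$, and the remaining rays are as required for the next stage. The union of all $S_s$ is a subdivision of $H$.

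Conversely, by \cite{LehnerNote} there is a locally finite graph containing all connected subcubic graphs. The union of $\aleph_0$ disjoint copies of it contains all subcubic graphs, but no subdivision of a graph with a vertex of infinite degree.
\end{proof}

\section{Unavoidable minors in graphs containing all planar subcubic graphs}

We define a planar subcubic graph $T_\sigma$ for every $\sigma\in\{0,1\}^{\N}$. Put $w_0:=4$ and $w_{j+1}:=2^{\sigma_j}w_j$, and let $\Theta_j$ be the set of multiples of $1/w_j$ in the circle $\mathbb R/\mathbb Z$. We call the points of this circle \emph{angles}.

The graph $T_\sigma$ contains disjoint cycles $C_0,C_1,\ldots$, its \emph{rings}. The ring $C_j$ has an \emph{outer} vertex at each angle in $\Theta_j$ and, if $j\geq 1$, an \emph{inner} vertex at each angle in $\Theta_{j-1}$. Its vertices are ordered cyclically by their angles, with each inner vertex directly before the outer vertex at the same angle. For each $j$ and each angle in $\Theta_j$, we join the outer vertex of $C_j$ at this angle to the inner vertex of $C_{j+1}$ at this angle.

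We write $\theta(x)$ for the angle of a vertex $x$. Note that $|C_j|\leq 2w_j$, that the faces between consecutive rings have length at most 7, and that $C_0,\ldots,C_j$ depend only on $\sigma_0,\ldots,\sigma_{j-1}$.

\begin{proof}[Proof of Theorem \ref{planar}]
Let $U$ be a graph containing all planar subcubic graphs, and fix an embedding $f_\sigma$ of each $T_\sigma$ in $U$. Consider a finite sequence $\tau\in\{0,1\}^j$, a map $g$ from the vertices of the rings $C_0,\ldots,C_j$ determined by $\tau$ to $V(U)$, and a finite set $F\subseteq V(U)$. Let $\K(\tau,g,F)$ be the set of all $\sigma$ extending $\tau$ such that $f_\sigma$ agrees with $g$ on these rings and maps no vertex of a later ring into $F$. There are countably many such sets. By Baire's theorem, we can choose a sequence $\sigma$ with infinitely many entries 1 that lies in none of the nowhere dense sets $\K(\tau,g,F)$.

We identify $T:=T_\sigma$ with its image in $U$. A \emph{jump} is a non-trivial path in $U$ that meets $T$ exactly in its two ends; it may be an edge of $T$. Its \emph{span} is the distance between the angles of its ends. We show that
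\begin{itemize}
\item[$(*)$] there is $\varepsilon>0$ such that every finite set of vertices is avoided by a jump of span greater than $\varepsilon$.
\end{itemize}

Suppose not. Then for each $\varepsilon>0$ some finite set $F_\varepsilon$ meets all jumps of span greater than $\varepsilon$. Let $F:=F_{1/100}$, and let $U'$ be the union of the components of $U-F$ that meet $T$. We extend $\theta$ to $U'$ by giving all vertices in a component of $U'-T$ the angle of one fixed neighbour of that component in $T-F$. By the choice of $F$, the angles of adjacent vertices of $U'$ have distance at most $1/100$. So each oriented edge of $U'$ has a signed angle difference in $[-1/100,1/100]$. The sum of these differences along an oriented cycle is an integer, the \emph{winding number} of the cycle. It is 0 for cycles of length at most 7.

Choose $j$ such that no ring $C_i$ of $T$ with $i\geq j$ meets $F$. Then $C_j$, oriented by increasing angle, has winding number 1. Let $\tau:=(\sigma_0,\ldots,\sigma_{j-1})$, and let $g$ be the restriction of $f_\sigma$ to $C_0,\ldots,C_j$. Since $\sigma\in\K(\tau,g,F)$, this set is dense in some cylinder, given by a finite sequence $\rho$ extending $\tau$. Let $w$ be the value of $w_{|\rho|}$ determined by $\rho$, and put $F':=F_{1/(3w)}$. By density, some $\sigma'\in\K(\tau,g,F)$ begins with $\rho$ followed by $|F'|+1$ zeros.

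Consider the image under $f_{\sigma'}$ of the part of $T_{\sigma'}$ from its $j$th ring onwards. It is connected, avoids $F$ and contains $C_j$, so it lies in $U'$. Its faces between consecutive rings have winding number 0, and hence all its rings have winding number 1. At least $|F'|+1$ of these rings have length at most $2w$, so one such ring $C$ avoids $F'$.

If $C$ has at most one vertex in $T$, then all its other vertices have the same angle, and its winding number is 0. Otherwise, $C$ consists of at most $2w$ jumps, each of span at most $1/(3w)$. The inner vertices of a jump all have the same angle. So a jump contributes at most $2/100$ in absolute value to the winding number, and this absolute value must then equal its span. Therefore the winding number of $C$ is at most $2/3$. This contradiction proves $(*)$.

By $(*)$, there are infinitely many disjoint jumps of span greater than $\varepsilon$. As the circle is compact, there are disjoint closed arcs $I$ and $J$ of positive length such that infinitely many of these jumps have one end at an angle in $I$ and the other at an angle in $J$.

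We now grow the branch sets of an infinite complete minor. At every stage we have finitely many disjoint finite connected sets in $U$, whose vertices in $T$ lie on the rings up to some current ring. Each set has a \emph{tip}, which is an outer vertex of the current ring. We can \emph{advance} to the next ring by adding to each set the inner and the outer vertex of that ring at the angle of its tip. Directly after advancing, we can move one tip to another outer vertex along an arc that contains the angle of no other tip, by adding to its set all vertices of the current ring with angle in that arc. Since $\sigma$ has infinitely many entries 1, every dyadic angle lies in almost all $\Theta_i$. So we can bring the tips to any distinct dyadic angles that have the same cyclic order. We can also start a new set at an unused outer vertex of a later ring.

To make two given sets adjacent, move their tips into $I$ and $J$ respectively, and all other tips outside $I\cup J$. Choose a jump that avoids all the sets, whose ends $x$ and $y$ lie beyond the current ring and satisfy $\theta(x)\in I$ and $\theta(y)\in J$. Advance beyond both ends. Add to the first set the inner vertices of the jump and all vertices with angle in $I$ on the ring of $x$. Add to the second set all vertices with angle in $J$ on the ring of $y$. The sets remain disjoint and connected, and the two given sets are now adjacent.

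By alternately starting a new set and making it adjacent to all earlier ones, we obtain an infinite complete minor of $U$.
\end{proof}

\section{Small graphs containing all subcubic graphs of a given order}

\begin{proof}[Proof of Theorem \ref{finite}]
We may assume that $t\geq 3$. Put $p:=\binom t2$ and $d:=6p+3t$. Fix a matching $\pi_0$ on the free vertices of $W_{3d}$ with an edge between any two of the first $d$ columns. Then these columns form a model of $K_d$ in $W_{3d}\cup\pi_0$, with one vertex of $A_d$ in each branch set.

Let $n$ be large, let $L$ be the largest multiple of 3 with $L^2\leq n$, and let $q:=\lfloor(L/3-d)/t\rfloor$. For $1\leq s\leq t$, let $G_s$ be the subgraph of $W_L$ induced by the vertices $(i,j)$ with $3d+3(s-1)q\leq j<3d+3sq$. It is connected and has $qL$ free vertices.

Let $U\in\G(K_t)$ be a finite graph containing all subcubic graphs on $n$ vertices. For each tuple $\pi=(\pi_1,\ldots,\pi_t)$ of matchings on the free vertices of $G_1,\ldots,G_t$, fix an embedding $f_\pi$ of $W_L\cup\pi_0\cup\cdots\cup\pi_t$ in $U$. Let $F_\pi$ be the set of vertices outside $f_\pi(A_d)$ that have a $(d-t)$-fan to $f_\pi(A_d)$.

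We claim that $|F_\pi|<t$. Suppose that $v_1,\ldots,v_t\in F_\pi$ are distinct. Replace each $v_i$ by $t-1$ new vertices, each adjacent to the neighbours of $v_i$ outside $\{v_1,\ldots,v_t\}$, and let $Z$ be the set of the $2p$ new vertices. From the image of our model of $K_d$, discard the branch sets that contain some $v_i$. Every vertex of $Z$ has a fan of at least $d-3t=6p$ paths to distinct remaining branch sets. A set $S$ of fewer than $2p$ vertices misses some $z\in Z$, and it misses one of the paths from $z$ together with its branch set. So $S$ does not separate $z$ from any branch set disjoint from $S$. Thus Lemma \ref{rs} applies, and for a suitable pairing of $Z$ it yields a subdivision of $K_t$ in $U$. This contradiction proves the claim.

Consequently, no vertex outside $B_\pi:=F_\pi\cup f_\pi(A_d)$ has a $d$-fan to $B_\pi$, and $f_\pi(V(G_s))$ avoids $B_\pi$ for some $s$. Call a matching on the free vertices of $G_s$ \emph{good} if it equals $\pi_s$ for some $\pi$ such that $f_\pi(V(G_s))$ avoids $B_\pi$. No tuple consists only of matchings that are not good, so for some $s$ all matchings on the free vertices of $G_s$ are good.

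The set $B_\pi$ is determined by $f_\pi(A_d)$, and hence takes at most $|U|^d$ values. A fixed vertex of $G_s$ has at most $|U|$ possible images. Lemma \ref{count} now gives
\[
\lfloor qL/2\rfloor!\leq|U|^{d+1}c^{n}.
\]
Since $qL=(1+o(1))n/(3t)$, the theorem follows.
\end{proof}

\section{Universal graphs with forbidden subdivisions}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U$ be universal in $\G(\X)$, and suppose that no member of $\X$ is both planar and subcubic. Then all planar subcubic graphs lie in $\G(\X)$. By Theorem \ref{planar}, $U$ has an infinite complete minor, so it contains a subdivision of every finite subcubic graph. As $U\in\G(\X)$, no member of $\X$ is subcubic.

It follows that all subcubic graphs lie in $\G(\X)$. By Theorem \ref{subcubic}, $U$ contains a subdivision of every finite graph. This contradicts $U\in\G(\X)$, since $\X$ is non-empty.
\end{proof}

The condition in Theorem \ref{main} becomes sufficient if we allow the class to be enlarged.

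\begin{corollary}
The following are equivalent for a non-empty set $\X$ of finite graphs:
\begin{itemize}
\item[(i)] there is a non-empty set $\Y$ of finite graphs such that $\G(\X)\subseteq\G(\Y)$ and $\G(\Y)$ has a universal graph,
\item[(ii)] $\G(\X)$ has bounded tree-width,
\item[(iii)] some member of $\X$ is planar and subcubic.
\end{itemize}
\end{corollary}

\begin{proof}
A graph has tree-width at most $k$ if all its finite subgraphs do \cite{Thomassen}, and finite graphs without a fixed planar minor have bounded tree-width \cite{RS5}. Hence (iii) implies (ii). If (iii) fails, then $\G(\X)$ contains all the walls $W_L$, so (ii) fails. If (i) holds, then $\Y$ satisfies (iii) by Theorem \ref{main}, so $\G(\Y)$ and its subclass $\G(\X)$ have bounded tree-width.

Finally, suppose that all graphs in $\G(\X)$ have tree-width at most $k$, and let $\Y$ consist of the finite graphs of tree-width greater than $k$. Then $\G(\Y)$ is the class of all graphs of tree-width at most $k$, which has a universal graph (see \cite{HMSTW}). So (ii) implies (i).
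\end{proof}

\begin{remark}
Let $X$ be a locally finite graph, possibly infinite, with a vertex of degree at least 4. No subcubic graph contains a subdivision or an immersion of $X$. By Theorem \ref{subcubic}, neither the graphs without a subdivision of $X$ nor the graphs without an immersion of $X$ have a universal member.
\end{remark}

\begin{remark}
Theorem \ref{planar} fails if the planar subcubic graphs are only required to occur as topological minors: Lehner \cite{LehnerPlanar} constructed a planar graph that contains a subdivision of every locally finite planar graph.
\end{remark}

\end{document}
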